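\documentclass[12pt, onecolumn, draftclsnofoot]{IEEEtran}

\usepackage[noadjust]{cite}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Cn}{\mathbb C}
\newcommand{\RM}{{\rm RM}}
\newcommand{\PMEPR}{\mbox{PMEPR}}
\newcommand{\bid}{{\boldsymbol{d}}}
\newcommand{\bir}{{\boldsymbol{r}}}
\newcommand{\biu}{{\boldsymbol{u}}}
\newcommand{\biv}{{\boldsymbol{v}}}
\newcommand{\biy}{{\boldsymbol{y}}}
\newcommand{\biz}{{\boldsymbol{z}}}
\newcommand{\biA}{{\boldsymbol{A}}}
\newcommand{\biB}{{\boldsymbol{B}}}
\newcommand{\biF}{{\boldsymbol{F}}}
\newcommand{\biG}{{\boldsymbol{G}}}

\begin{document}

\title{On Schmidt's Bound for the PMEPR of Cosets of the Generalized
First-Order Reed--Muller Code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cosets of the generalized first-order Reed--Muller code $\RM_q(1,m)$ with
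low peak-to-mean envelope power ratio (PMEPR) provide codes for orthogonal
frequency-division multiplexing (OFDM). Schmidt showed that any pair of
generalized Boolean functions, called a kernel, gives rise to such cosets,
with a PMEPR bound depending on the kernel alone. In this paper his theorem
is proved in full by one cancellation followed by the triangle inequality.
The cancellation is that used by Davis and Jedwab for Golay sequences,
stopped before it reaches the variables of the kernel. No recursion,
generating function, or auxiliary lemma is needed. The proof yields an exact
formula for the summed auto-correlations, from which it is also deduced that
Schmidt's correlation bound is attained for every kernel.
\end{abstract}


\section{Introduction}

The signals of an orthogonal frequency-division multiplexing (OFDM) system
can have a large peak-to-mean envelope power ratio (PMEPR), unless the
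modulating words are restricted to a suitable code. Golay sequences
\cite{Golay1961} have PMEPR at most $2$ \cite{Popovic1991}, and Davis and
Jedwab \cite{Davis1999} exhibited $m!/2$ cosets of the generalized
first-order Reed--Muller code $\RM_q(1,m)$ that consist of such sequences.
Their result, stated for $q$ a power of $2$, was extended to even $q$ by
Paterson \cite{Paterson2000}, who also bounded the PMEPR of other
second-order cosets by powers of $2$.

Schmidt \cite[Theorem 10]{Schmidt2006} obtained bounds that need not be
powers of $2$. He attached a quadratic path to an arbitrary pair of
functions in $k$ variables, the \emph{kernel}, and bounded the PMEPR of the
resulting cosets in terms of the auto-correlations of this pair. His proof
runs a Rudin--Shapiro recursion on sequences padded with zeros and solves
the recursion for the algebraic normal form. Three further lemmas, each
resting on a fourth about sparse signed-digit representations, control the
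effects of padding, of linear terms, and of permutations.

Later, Yu and Gong \cite{Yu2011} gave a framework for building
near-complementary sequences from seed pairs. Constructions of Golay type are
also now commonly treated by means of multi-dimensional arrays and unitary
polynomial matrices \cite{Parker2002,Jedwab2007,Fiedler2008,Parker2011,Wang2020}.
These tools can be used to shorten Schmidt's argument, though they retain the
recursion and its translation into Boolean functions.

We show that the recursion can be dropped. The pairing of terms in the proof
of \cite[Theorem 3]{Davis1999} changes a single bit, next to the last place
where two indices differ. If it is applied only when this place lies on the
path, it never touches the kernel, which may therefore be arbitrary. The
terms left over are, up to a phase, copies of the kernel's own correlation
terms, and the theorem can be read off from them.

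Section~\ref{sec:notation} collects the definitions. The theorem and its
complete proof are in Section~\ref{sec:main}. Section~\ref{sec:equality}
treats cases of equality, and Section~\ref{sec:examples} gives two examples.
In Section~\ref{sec:conclusion} we compare the proof with earlier arguments
and identify the ideas taken from them.


\section{Notation and Preliminaries}
\label{sec:notation}

We follow the notation of \cite{Schmidt2006}. The integer $q\ge2$ is even and
$\xi=\exp(\sqrt{-1}\,2\pi/q)$, so that $\xi^{q/2}=-1$.

\subsection{Aperiodic Correlations and the PMEPR}

For $\biA=(A_0\,\cdots\,A_{n-1})\in\Cn^n$ and $\ell\in\Z$, the
\emph{aperiodic auto-correlation} is
\[
A(\biA)(\ell)\triangleq\sum_{i-j=\ell}A_iA_j^*,
\]
where $0\le i,j<n$ and $^*$ is complex conjugation. For $\biA,\biB\in\Cn^n$
put
\[
\biA\star\biB\triangleq\sum_{\ell\in\Z}\big|A(\biA)(\ell)+A(\biB)(\ell)\big|.
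\]
Up to a factor of modulus $1$, the complex envelope of the OFDM signal
belonging to $\biA$ is
$S(\biA)(\theta)\triangleq\sum_iA_i\,e^{\sqrt{-1}\,2\pi i\theta}$. When all
entries of $\biA$ have modulus $1$, we set
\[
\PMEPR(\biA)\triangleq\frac1n\sup_{0\le\theta<1}|S(\biA)(\theta)|^2.
\]

\subsection{Generalized Boolean Functions and Associated Sequences}

A \emph{generalized Boolean function} in $k$ variables is a map
$c:\{0,1\}^k\to\Z_q$. Two sequences are associated with it.
\begin{itemize}
\item $\Psi(c)$ has length $2^k$ and has the entry $\xi^{c(\biu)}$ at position
$\sum_\alpha 2^\alpha u_\alpha$, for each $\biu=(u_0\cdots u_{k-1})\in\{0,1\}^k$.
\item $\Phi(c)$ has length $(4^k+2)/3$ and has the entry $\xi^{c(\biu)}$ at
position $\sum_\alpha 4^\alpha u_\alpha$. Its other entries are zero.
\end{itemize}
The words of $\RM_q(1,m)$ are the lists of values of the affine functions
$\{0,1\}^m\to\Z_q$. Differences of binary vectors are always taken over $\Z$.


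\section{Cosets of $\RM_q(1,m)$ with Low PMEPR}
\label{sec:main}

The following is the main theorem of \cite{Schmidt2006}.

\begin{theorem}[Schmidt]
\label{thm:main}
Let $m>k\ge0$, let $a,b:\{0,1\}^k\to\Z_q$, let $\pi$ be a permutation of
$\{0,\dots,m-1\}$, and let $w_0,\dots,w_{m-1},w\in\Z_q$. Put
\begin{align*}
f(x_0,\dots,x_{m-1})&=a(x_{\pi(0)},\dots,x_{\pi(k-1)})(1-x_{\pi(k)})
 +b(x_{\pi(0)},\dots,x_{\pi(k-1)})\,x_{\pi(k)}\\
&\quad+\frac q2\sum_{\alpha=k}^{m-2}x_{\pi(\alpha)}x_{\pi(\alpha+1)}
 +\sum_{\alpha=0}^{m-1}w_\alpha x_{\pi(\alpha)}+w,
\end{align*}
and write $\biF=\Psi(f)$ and $\biG=\Psi(f+\frac q2x_{\pi(m-1)})$. Then
\begin{equation}
\label{eqn:star}
\biF\star\biG\le2^{m-k}\,[\Phi(a)\star\Phi(b)]
\end{equation}
and
\begin{equation}
\label{eqn:pmepr}
\PMEPR(\biF)\le\frac{\Phi(a)\star\Phi(b)}{2^k}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Write $y_\alpha=x_{\pi(\alpha)}$, take one more bit $y_m$, and put
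$h(y_0,\dots,y_m)=f+\frac q2y_{m-1}y_m$. Then $\xi^{h(\biy)}$ is the entry at
position $\sum_{\alpha<m}2^{\pi(\alpha)}y_\alpha$ of $\biF$ if $y_m=0$, and of
$\biG$ if $y_m=1$. Hence
\begin{equation}
\label{eqn:pairs}
A(\biF)(\ell)+A(\biG)(\ell)=\sum\xi^{h(\biy)-h(\biz)},
\end{equation}
summed over all $\biy,\biz\in\{0,1\}^{m+1}$ with $y_m=z_m$ and
$\sum_{\alpha<m}2^{\pi(\alpha)}(y_\alpha-z_\alpha)=\ell$.

Suppose that $\biy$ and $\biz$ differ at some index $\ge k$. Let $t$ be the
last such index, so that $k\le t<m$, and flip bit $t+1$ in both words. This
preserves $\biy-\biz$, and so it pairs off the terms of this kind in
(\ref{eqn:pairs}). The variable $y_{t+1}$ enters $h$ only through
\[
y_{t+1}\left(\frac q2\,y_t+\frac q2\,y_{t+2}+w_{t+1}\right),
\]
where the last two summands are absent if $t+1=m$. As $\biy$ and $\biz$ differ
at $t$ and agree beyond it, the flip changes $h(\biy)-h(\biz)$ by $q/2$.
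Paired terms therefore cancel.

In the remaining terms $\biy=(\biu,\bir)$ and $\biz=(\biv,\bir)$, with
$\biu,\biv\in\{0,1\}^k$ and a common tail $\bir\in\{0,1\}^{m-k+1}$. With
$\bid=\biu-\biv$, the exponent is
$a(\biu)-a(\biv)+\sum_{\alpha<k}w_\alpha d_\alpha$ for the $2^{m-k}$ tails
that start with $0$. For the other $2^{m-k}$ tails, $b$ takes the place of
$a$. So, writing
\[
R(\bid)=\sum_{\biu-\biv=\bid}
\left(\xi^{a(\biu)-a(\biv)}+\xi^{b(\biu)-b(\biv)}\right)
\qquad\text{for }\bid\in\{-1,0,1\}^k,
\]
we have
\begin{equation}
\label{eqn:identity}
A(\biF)(\ell)+A(\biG)(\ell)
=2^{m-k}\sum_{\bid\,:\,\sum_\alpha2^{\pi(\alpha)}d_\alpha=\ell}
\xi^{\sum_\alpha w_\alpha d_\alpha}\,R(\bid).
\end{equation}
Each $\bid$ occurs for just one $\ell$, so the triangle inequality gives
$\biF\star\biG\le2^{m-k}\sum_\bid|R(\bid)|$.

By the definition of $\Phi$, the number $A(\Phi(a))(\ell)+A(\Phi(b))(\ell)$ is
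the sum of $R(\bid)$ over all $\bid$ with $\sum_\alpha4^\alpha d_\alpha=\ell$.
There is at most one such $\bid$, because the numbers $d_\alpha+1$ are the
base-$4$ digits of $\ell+\sum_\alpha4^\alpha$. Thus
\begin{equation}
\label{eqn:kernel}
\sum_\bid|R(\bid)|=\Phi(a)\star\Phi(b),
\end{equation}
which proves (\ref{eqn:star}). Finally, (\ref{eqn:pmepr}) follows from
(\ref{eqn:star}) and
\[
|S(\biF)(\theta)|^2+|S(\biG)(\theta)|^2
=\sum_\ell\big[A(\biF)(\ell)+A(\biG)(\ell)\big]e^{\sqrt{-1}\,2\pi\ell\theta}
\le\biF\star\biG,
\]
on dividing by $2^m$.
\end{IEEEproof}

As $w_0,\dots,w_{m-1},w$ vary, $f$ runs through a coset of $\RM_q(1,m)$. The
bound (\ref{eqn:pmepr}) therefore holds for every word of this coset.


\section{Cases of Equality}
\label{sec:equality}

On the way to (\ref{eqn:star}) we estimated only once, namely when the
triangle inequality was applied to (\ref{eqn:identity}). It is therefore easy
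to see when nothing is lost. We keep the notation of Theorem~\ref{thm:main}
and its proof.

\begin{corollary}
\label{cor:equality}
Equality holds in (\ref{eqn:star}) if the numbers
$\sum_\alpha2^{\pi(\alpha)}d_\alpha$ are distinct for the vectors $\bid$ with
$R(\bid)\ne0$. In particular, it holds for all $a$, $b$, and
$w_0,\dots,w_{m-1},w$ if $m\ge2k-1$ and $\pi(\alpha)=2\alpha$ for $\alpha<k$.
\end{corollary}
\begin{IEEEproof}
Under the first hypothesis each sum in (\ref{eqn:identity}) has at most one
nonzero term, and (\ref{eqn:kernel}) gives equality. If $\pi(\alpha)=2\alpha$,
the numbers in question are $\sum_\alpha4^\alpha d_\alpha$, which we have seen
to be distinct.
\end{IEEEproof}

Hence there is no kernel for which $\Phi(a)\star\Phi(b)$ in (\ref{eqn:star})
can be replaced by a smaller constant independent of $m$ and $\pi$. This says
nothing about equality in (\ref{eqn:pmepr}), for which we refer to the lower
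bounds in \cite[Section IV]{Schmidt2006}.

Another choice of $\pi$ recovers \cite[Theorem 7]{Schmidt2006}, whose proof
is the stepping stone to Theorem~\ref{thm:main} in that paper.

\begin{corollary}[Schmidt]
Suppose that, for some $s\ge0$, we have $\pi(\alpha)=s+\alpha$ and
$w_\alpha=0$ for all $\alpha<k$. Then
$\biF\star\biG=2^{m-k}[\Psi(a)\star\Psi(b)]$ and
$\PMEPR(\biF)\le[\Psi(a)\star\Psi(b)]/2^k$.
\end{corollary}
\begin{IEEEproof}
The right-hand side of (\ref{eqn:identity}) vanishes unless $\ell=2^s\ell'$
for an integer $\ell'$, in which case it equals
$2^{m-k}[A(\Psi(a))(\ell')+A(\Psi(b))(\ell')]$. Sum the absolute values. The
PMEPR bound then follows as in Theorem~\ref{thm:main}.
\end{IEEEproof}


\section{Construction Examples}
\label{sec:examples}

We illustrate (\ref{eqn:identity}) with two families from
\cite[Section VI]{Schmidt2006}.

\subsection{Cosets with PMEPR at most 2}

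Let $k=0$ and $a=b=0$. The only $\bid$ is the empty vector, and $R(\bid)=2$.
By (\ref{eqn:identity}) the auto-correlations of $\biF$ and $\biG$ add up to
zero for all $\ell\ne0$. These are the Golay pairs of
\cite{Davis1999,Paterson2000}.

\subsection{Cosets with PMEPR at most 4}

Let $k=2$, $a=\frac q2u_0u_1$, and $b=a+\beta u_0+(\gamma+\frac q2)u_1$, where
$\beta,\gamma\in\Z_q$. The cosets are represented by
\[
\frac q2\sum_{\alpha=0}^{m-2}x_{\pi(\alpha)}x_{\pi(\alpha+1)}
+\beta x_{\pi(0)}x_{\pi(2)}+\gamma x_{\pi(1)}x_{\pi(2)}.
\]
We have $R(-\bid)=R(\bid)^*$ and
\[
R(0,0)=8,\quad R(1,0)=R(0,1)=0,\quad
R(1,1)=\xi^{\beta+\gamma}-1,\quad R(1,-1)=1-\xi^{\beta-\gamma}.
\]
The PMEPR is thus at most
$2+\frac12|1-\xi^{\beta+\gamma}|+\frac12|1-\xi^{\beta-\gamma}|$, which is $3$
when $4\mid q$ and $\beta=\gamma=q/4$. In addition, (\ref{eqn:identity}) shows
that the summed auto-correlations vanish outside the five distinct shifts $0$
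and $\pm2^{\pi(0)}\pm2^{\pi(1)}$. By Corollary~\ref{cor:equality}, equality
holds in (\ref{eqn:star}) for every $\pi$.


\section{Concluding Remarks}
\label{sec:conclusion}

We have derived Schmidt's theorem directly from the definitions, through the
identity (\ref{eqn:identity}). Relative to \cite{Schmidt2006}, the extended
sequences, the Rudin--Shapiro step (Lemma 6 there), and the recursion
(Theorem 7) have disappeared. So have Lemmas 12--14 on padding, linear terms,
and permutations: in (\ref{eqn:identity}), $\pi$ merely decides at which shift
$R(\bid)$ appears, and the $w_\alpha$ merely rotate it. Of Lemma 11 on
signed-digit representations, only the uniqueness of ordinary base-$4$ digits
is left. The last display of our proof is the standard estimate behind
\cite[Theorem 2]{Schmidt2006}.

The shortest other route known to us is through arrays. We have not seen it
written out for Theorem~\ref{thm:main}, but it can be assembled from published
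parts. One passes to multivariate generating functions, multiplies $m-k$ times
by a unitary polynomial matrix \cite{Parker2011}, \cite[Section 3]{Wu2013},
checks that the product generates the function $f$, and then applies the rules
for affine offsets and for projecting arrays onto sequences
\cite{Fiedler2008}, \cite[Section 2]{Wang2020}. This arrives at
(\ref{eqn:identity}), after which the rest of our proof is still required.
Here those stages are replaced by flipping one bit in the sum
(\ref{eqn:pairs}), with $f$ used in the form in which it is given.

The flip itself is due to Davis and Jedwab \cite{Davis1999}. It has been
reused many times, for instance by Jiang, Ni, and Xu \cite{Jiang2016} for
near-complementary QAM sequences with particular quadratic offsets. The
quantity $R(\bid)$ is the summed auto-correlation of $a$ and $b$ regarded as
arrays, as in \cite{Jedwab2007,Fiedler2008}, and merging a pair into one array
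with an extra coordinate is also familiar from that literature. Our
contribution is to stop the flip at the kernel and to observe that the terms
which survive give Schmidt's bound for every kernel at once.

By (\ref{eqn:kernel}), a good kernel is a pair of $2\times\cdots\times2$
arrays for which $\sum_\bid|R(\bid)|$ is close to $R(\boldsymbol 0)=2^{k+1}$.
The present argument does not address the problem, raised in
\cite{Schmidt2006}, of constructing such pairs efficiently.


\end{document}
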